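\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newcommand{\Fo}{F_{\mathrm o}}
\newcommand{\Fe}{F_{\mathrm e}}
\newcommand{\htc}{h_{\mathrm{tc}}}

\title{Non-symmetric local fields in a dissipative Curie-Weiss model:\\ global phase diagram and onset of large oscillations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Collet and Formentin determined the phase diagram of the dissipative Curie-Weiss model in a symmetric binary random field and conjectured that the symmetry is unnecessary. We prove their conjecture. The result holds for every bias and every dissipation rate, and the field may also have a Gaussian component. We show moreover that the small-disorder part of the diagram holds for every field distribution supported below the tricritical intensity, and we find the exact linear growth of the oscillation threshold in a strong field. The main tool is a uniqueness criterion for limit cycles of non-symmetric Li\'enard systems.

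\vspace{0.3cm}
\noindent{\bf Keywords:} Bautin bifurcation $\cdot$ Li\'enard systems $\cdot$ mean-field interaction $\cdot$ random field $\cdot$ uniqueness of limit cycles
\end{abstract}

\section{Introduction}

A large population of randomly evolving units can oscillate although no single unit has a rhythm of its own. Mean-field models allow a rigorous study of this phenomenon, going back to \cite{Sch85}. One mechanism that produces it is dissipation of the interaction. Dai Pra, Fischer and Regoli \cite{DFR13} showed that dissipation turns the phase transition of the Curie-Weiss model into a Hopf bifurcation, and Andreis and Tovazzi \cite{AT18} found coexisting stable cycles in a generalized model. Collet and Formentin \cite{CF19} added local fields equal to $\pm h$ with probability $\frac12$. They proved that, above a tricritical value of $h$, oscillations appear with positive amplitude through a saddle-node bifurcation of cycles. For unequal probabilities they observed that the local bifurcations are unchanged, and they conjectured from simulations that the global diagram persists.

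The difficulty is that the macroscopic dynamics form a Li\'enard system $\dot x=y-F(x)$, $\dot y=-x$ in which $F$ is no longer odd, so that Li\'enard's theorem does not apply. Criteria such as those of \cite{HVZ18} need all cycles to extend past the nontrivial zeros of $F$, which fails near the Hopf curve. The subject has advanced recently, with a two-cycle bound announced for quintic $F$ \cite{OAI26}, the general criteria of Cao, Chen and Tang \cite{CCT26}, and a uniqueness theorem for certain trinomials by Chen, Lu, Wang and Zhang \cite{CLWZ26}. The two tests for a unique attracting cycle in \cite{CCT26} require $F'(x)/x-Kx^2$ or $(F'(x)/x-K)/x^2$ to increase on both half-lines. Neither can do so in our model, where $F'$ has a positive limit at $\pm\infty$.

Here we prove a uniqueness criterion suited to such saturating nonlinearities. We compare the two halves of a cycle through their widths and midpoints, as in \cite{CCT26,CLWZ26}. The criterion settles the conjecture of \cite{CF19}, in a family of laws that also contains all Gaussian ones. It further shows that, for fields bounded by the tricritical intensity, the phase diagram has the same form whatever their law. Finally, we determine the strong-field asymptotics of the saddle-node threshold, for which \cite{CF19} gave a lower bound and numerical values.

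Section~\ref{sect:results} contains the model and the statements, and Section~\ref{sect:proofs} the proofs. The properties of $F$ that we use are checked in Appendix~\ref{app}.

\section{Description of the model and results}\label{sect:results}

Let $(\eta_j)_{j\ge1}$ be i.i.d.\ real random variables with law $\mu$, and fix a dissipation rate $\alpha>0$ and an inverse temperature $\beta>0$. Given the fields $\eta_j$, each spin of $\sigma\in\{-1,+1\}^N$ flips at rate $1-\sigma_j\tanh(\lambda_N+\eta_j)$, where
\[
d\lambda_N=-\alpha\lambda_N\,dt+\beta\,dm_N,\qquad m_N=\frac1N\sum_{j=1}^N\sigma_j .
\]
The model of \cite{CF19} has $\alpha=1$ and $\mu=\frac12(\delta_{-h}+\delta_h)$. Set $\phi(\lambda)=\int\tanh(\lambda+\eta)\,\mu(d\eta)$. The infinite volume limit is obtained in the standard way.

\begin{theorem}[Law of large numbers]\label{thm:lln}
Suppose that $(m_N(0),\lambda_N(0))$ converges to a constant. For almost every realization of the fields, $(m_N,\lambda_N)$ converges in probability, uniformly on bounded time intervals, to the solution of
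\begin{equation}\label{ode}
\dot m=2\,[\phi(\lambda)-m],\qquad \dot\lambda=-\alpha\lambda+2\beta\,[\phi(\lambda)-m].
\end{equation}
\end{theorem}

The only fixed point of \eqref{ode} is $(\phi(0),0)$. It loses linear stability at
\[
\beta_c=\frac{2+\alpha}{2\phi'(0)} .
\]
Our main result concerns the laws
\begin{equation}\label{law}
\mu=p\,\mathcal N(-h,s^2)+(1-p)\,\mathcal N(h,s^2),\qquad p\in[0,1],\quad h\ge0,\quad s\ge0,
\end{equation}
where $s=0$ gives binary fields. Let $T(x)=\mathbb E\tanh(x+s\xi)$, with $\xi$ standard Gaussian, so that $\phi'(0)=T'(h)$. The function $T'''$ has exactly one positive zero (Appendix~\ref{app}), which we call $\htc$. For $s=0$ we have $\beta_c=(1+\frac\alpha2)\cosh^2h$ and $\htc=\frac12\ln(2+\sqrt3)$.

\begin{theorem}[Phase diagram]\label{thm:pd}
Let $\alpha>0$ and let $\mu$ be any of the laws \eqref{law}.
\begin{enumerate}[label=(\alph*)]
\item Let $h\le\htc$.
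\begin{enumerate}[label=(\roman*)]
\item If $\beta\le\beta_c$, the fixed point is globally asymptotically stable.
\item If $\beta>\beta_c$, there is exactly one periodic orbit. It is hyperbolic and attracts every nonconstant solution.
\end{enumerate}
\item Let $h>\htc$. There is a threshold $\beta_\star$, with $1+\frac\alpha2<\beta_\star<\beta_c$, such that the following holds.
\begin{enumerate}[label=(\roman*)]
\item If $\beta<\beta_\star$, the fixed point is globally asymptotically stable.
\item If $\beta_\star\le\beta<\beta_c$, the fixed point is locally stable and there are periodic orbits. At $\beta=\beta_\star$ each of them attracts on its outer side and repels on its inner side. For $\beta>\beta_\star$ there is an attracting cycle surrounding a repelling one.
\item If $\beta\ge\beta_c$, there is exactly one periodic orbit. It is hyperbolic and attracts every nonconstant solution.
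\end{enumerate}
\end{enumerate}
A Bautin bifurcation takes place at $h=\htc$, $\beta=\beta_c$.
\end{theorem}

The case $\alpha=1$, $s=0$, $p=\frac12$ contains the main theorem of \cite{CF19}, and the case $\alpha=1$, $s=0$, $p\neq\frac12$ is the conjecture made there. For weak fields the form of the law is irrelevant.

\begin{theorem}[Weak fields]\label{thm:weak}
Statements (a)(i) and (a)(ii) hold for every $\alpha>0$ and every probability measure $\mu$ supported in $[-h_0,h_0]$, where $h_0=\frac12\ln(2+\sqrt3)$.
\end{theorem}

By Theorem~\ref{thm:pd}(b), the constant $h_0$ is optimal. In a strong field the bias matters: $\beta_c$ does not depend on $p$, but $\beta_\star$ does. For $z\ge1$, let $J(z)\ge3+2\sqrt2$ be the larger root of $J+J^{-1}=z+z^{-1}+4$. For $0<p<1$, let $\gamma_\star(p)$ be the infimum of the $\gamma>0$ for which the two inequalities
\begin{equation}\label{gamma}
K_\pm-\frac1{K_\pm+z_\pm}\ge J(z_\mp),\qquad\text{where } K_+=4p\gamma,\quad K_-=4(1-p)\gamma,
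\end{equation}
have a solution $z_+,z_-\ge1$.

\begin{theorem}[Strong fields]\label{thm:strong}
Let $\alpha=1$, and fix $s$ and $p$ in \eqref{law}. If $0<p<1$, then
\[
\lim_{h\to\infty}\frac{\beta_\star}{h}=\gamma_\star(p),\qquad\text{and}\qquad 1.457<\frac{3+2\sqrt2}4\le\min(p,1-p)\,\gamma_\star(p)\le\frac32 .
\]
If $p\in\{0,1\}$, then $\beta_\star\ge\big(1-\frac{2\sqrt2}3\big)\beta_c$ for all $h>\htc$.
\end{theorem}

Thus a uniform field ($s=0$, $p\in\{0,1\}$) suppresses oscillations up to $\beta$ of order $e^{2h}$, while any positive fraction of opposite fields lowers the threshold to order $h$. For $p=\frac12$ the slope lies between $2.91$ and $3$, whereas the lower bound $\beta_{\mathrm T}$ of \cite{CF19} has slope $\frac32$.

\begin{remark*}
For $\beta_\star<\beta<\beta_c$, Theorem~\ref{thm:pd} gives at least two cycles. We do not prove that there are always exactly two. Some cases in which this holds are listed at the end of Section~\ref{sect:pd}.
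\end{remark*}

\section{Proofs}\label{sect:proofs}

\subsection{Proof of Theorem~\ref{thm:lln}}

Let $\phi_N=\frac1N\sum_j\tanh(\cdot+\eta_j)$. By the strong law and monotonicity, $\phi_N\to\phi$ uniformly, almost surely. We have
\begin{align*}
m_N(t)&=m_N(0)+2\int_0^t[\phi_N(\lambda_N)-m_N]\,dt'+M_N(t),\\
\lambda_N(t)&=\lambda_N(0)+\beta\,[m_N(t)-m_N(0)]-\alpha\int_0^t\lambda_N\,dt',
\end{align*}
where $M_N$ is a martingale. The jumps have size $2/N$ and total rate at most $2N$, so $\mathbb E M_N(t)^2\le8t/N$. Since $\phi$ is Lipschitz, the inequalities of Doob and Gronwall conclude the proof.\qed

\subsection{A uniqueness criterion}

Set $x=\lambda$ and $y=\sqrt{2/\alpha}\,[\lambda-\beta(m-\phi(0))]$, and use $\sqrt{2\alpha}\,t$ as time. Then \eqref{ode} becomes
\begin{equation}\label{lienard}
\dot x=y-F(x),\qquad\dot y=-x,
\end{equation}
with
\begin{equation}\label{F}
F(x)=ax-2b\,[\phi(x)-\phi(0)],\qquad a=\frac{2+\alpha}{\sqrt{2\alpha}},\quad b=\frac\beta{\sqrt{2\alpha}} .
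\end{equation}
In this subsection $F$ is any real analytic function with $F(0)=0$. We write $\Fo$ and $\Fe$ for its odd and even parts.

\begin{proposition}\label{prop}
Assume that
\begin{itemize}
\item[\rm(H1)] for some $x_0>0$, we have $\Fo<0$ on $(0,x_0)$, $\Fo(x_0)=0$, and $\Fo'>0$ on $[x_0,\infty)$;
\item[\rm(H2)] for some $x_-<0$, we have $F'>0$ on $(-\infty,x_-)$ and $F'<0$ on $(x_-,0)$.
\end{itemize}
Assume also one of the following:
\begin{itemize}
\item[\rm(H3)] either $\Fe\equiv0$, or $\Fe'>0$ on $(0,\infty)$ and $\Fe'(x)/x$ is nonincreasing on $[x_0,\infty)$;
\item[\rm(H3$'$)] for some $x_+>0$, we have $F'<0$ on $(0,x_+)$ and $F'>0$ on $(x_+,\infty)$, and $F'(x)/x$ is nondecreasing on each of $(x_-,0)$ and $(0,x_+)$.
\end{itemize}
Then \eqref{lienard} has at most one periodic orbit, and such an orbit is hyperbolic and attracting.
\end{proposition}

\paragraph{Arcs.} Let $P$ be continuous on $[0,\infty)$ and smooth on $(0,\infty)$. An \emph{arc} of $P$ is a solution of
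\[
\frac{du}{dy}=P(u)-y
\]
that is positive on a bounded open interval and vanishes, with nonzero slope, at its endpoints. At a critical point $u''=-1$. Hence there is only one critical point, where $u$ attains its maximum $U$, the \emph{height} of the arc. Each level $u\in[0,U)$ is attained at two points $y^-(u)<P(u)<y^+(u)$. The functions
\[
A=y^+-P,\qquad B=P-y^-
\]
are positive on $[0,U)$ and vanish at $U$.

We use two operations on arcs. The part of an arc above a level $v$ is, after translation, an arc of $P(v+\cdot)-P(v)$. The reflection $y\mapsto-y$ gives an arc of $-P$, with $A$ and $B$ exchanged. The next lemma is a form of Filippov's classical comparison.

\begin{lemma}\label{lem}
Let $0<v\le\infty$, and suppose that $P(0)=Q(0)$ and $P<Q$ on $(0,v)$. Take arcs of $P$ and $Q$ with $A_P(0)\ge A_Q(0)$ and $B_P(0)\le B_Q(0)$. Then both heights exceed $v$, so that $v<\infty$. Moreover $A_P>A_Q$ and $B_P<B_Q$ on $(0,v]$.
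\end{lemma}

\begin{proof}
Let $v'=\min(v,U_P,U_Q)$. The differences $\zeta^\pm=y_P^\pm-y_Q^\pm$ satisfy $\zeta^\pm(0)\ge0$ and
\[
\frac{d\zeta^\pm}{du}=\frac{\zeta^\pm+Q-P}{(P-y_P^\pm)(Q-y_Q^\pm)}
\]
on $(0,v')$, with a positive denominator. So they are positive and increasing. On $(0,v']$ this gives $A_P>A_Q\ge0$ and $B_Q>B_P\ge0$. Therefore $v'$ is neither $U_P$ nor $U_Q$.
\end{proof}

Following \cite{CCT26,CLWZ26}, introduce the half-width $r=(A+B)/2$ and the relative midpoint $w=(A-B)/2$, so that $|w|<r$. Since $dy^+/du=-1/A$ and $dy^-/du=1/B$, the half-width decreases from some $R$ to $0$ as $u$ goes from $0$ to $U$. With $r$ as the variable,
\begin{equation}\label{flow}
\frac{du}{dr}=-\frac{r^2-w^2}r,\qquad
\frac{d}{dr}\big(w+P(u)\big)=-\frac wr,\qquad
\frac{d}{dr}(rw)=P'(u)\,(r^2-w^2).
\end{equation}
The last equation gives $w=O(r^2)$ as $r\to0$. It also gives the identity (cf.\ \cite{CCT26})
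\begin{equation}\label{angle}
\frac d{dr}\operatorname{artanh}\frac wr=P'(u)-\frac{2w}{r^2-w^2}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop}]
In the variable $u=x^2/2$, the right and left halves of a periodic orbit are arcs of
\[
F_1(u)=F(\sqrt{2u})\qquad\text{and}\qquad F_2(u)=F(-\sqrt{2u})
\]
with the same endpoints. We regard $A_i,B_i$ as functions of $u$, and $u_i,w_i$ as functions of $r\in(0,R]$. Since $w_1(R)=w_2(R)$, identity \eqref{angle} yields
\[
\oint F'(x)\,dt=2\int_0^R\big[F_1'(u_1)-F_2'(u_2)\big]dr
=4\int_0^R\Big[\frac{w_1}{r^2-w_1^2}-\frac{w_2}{r^2-w_2^2}\Big]dr .
\]
We will show that $\delta:=w_1-w_2$ is positive on $(0,R)$. The integral is then positive, so every periodic orbit is hyperbolic and attracting. Uniqueness follows, because the annulus between two attracting cycles would contain a cycle that is not attracting.

Put $u_0=x_0^2/2$ and $u_-=x_-^2/2$. From \eqref{flow},
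\begin{equation}\label{diff}
u_2-u_1=\int_r^R\frac{(w_1+w_2)\,\delta}\rho\,d\rho,\qquad
\delta+F_1(u_1)-F_2(u_2)=\int_r^R\frac\delta\rho\,d\rho .
\end{equation}

\emph{Step 1: $\delta>0$ near $R$.} Let $t=R-r$ be small and let $D=\max_{[r,R]}|\delta|$. Both integrals in \eqref{diff} are $O(tD)$. Both $u_i$ are of order $t$ and $F_2'(u)=O(u^{-1/2})$, so $F_2(u_2)-F_2(u_1)=O(\sqrt t\,D)$. Thus
\[
\delta=e+O(\sqrt t\,D),\qquad e=(F_2-F_1)(u_1).
\]
By (H1) and analyticity, $e$ is positive and increasing in $t$ for small $t>0$. Hence $D\le2e$, and then $\delta>0$.

\smallskip
\emph{Step 2: a hypothetical zero.} Suppose that $\delta$ vanishes in $(0,R)$, and let $r_0$ be its largest zero there. Write $v_i=u_i(r_0)$ and $\bar w=w_1(r_0)=w_2(r_0)$. By \eqref{diff},
\begin{equation}\label{level}
F_1(v_1)>F_2(v_2).
\end{equation}
By (H2), $F_2'$ is positive on $(0,u_-)$ and negative afterwards. If $v_2\ge u_-$, integrating the last equation of \eqref{flow} over $(0,r_0)$ gives $\bar w<0$. If $v_2<u_-$, the same equation shows that $rw_2$ increases on $[r_0,R]$. Therefore
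\begin{equation}\label{sign}
\bar w\ge0\quad\Longrightarrow\quad v_2<u_-\ \text{ and }\ w_2>0\text{ on }(r_0,R].
\end{equation}

\emph{Step 3: $u_0<v_1\le v_2$.} It suffices to show that $v_1\le v_2$, and that $\bar w\ge0$ if $v_1\le u_0$. Indeed, if $v_1\le u_0$, then (H1) and \eqref{sign} would give $F_1(v_1)\le F_2(v_1)\le F_2(v_2)$, contradicting \eqref{level}.

Assume (H3$'$). The change $(x,y)\mapsto(-x,-y)$ preserves the hypotheses and replaces $(w_1,w_2)$ with $(-w_2,-w_1)$. So we may suppose $\bar w\ge0$. Then $w_1>w_2>0$ on $(r_0,R)$ by \eqref{sign}, and $v_1<v_2$ by \eqref{diff}.

Assume (H3). If $\Fe\equiv0$, the orbit is symmetric about the origin, so $v_1=v_2$ and $\bar w=0$. Otherwise $F_1+F_2$ is strictly increasing, and we use a reflection as in \cite{CLWZ26}. Cut both arcs at a level $v\ge0$ below their heights, and apply Lemma~\ref{lem} on $(0,\infty)$ with $P=F_2(v)-F_2(v+\cdot)$ and $Q=F_1(v+\cdot)-F_1(v)$. Its initial inequalities cannot both hold, so
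\begin{equation}\label{refl}
A_1(v)>B_2(v)\qquad\text{or}\qquad A_2(v)>B_1(v).
\end{equation}
If $u_1(r)=u_2(r)$ for some $r\in(r_0,R]$, either inequality in \eqref{refl} says that $w_1(r)+w_2(r)>0$. By \eqref{diff}, $u_2>u_1$ immediately to the left of such an $r$. Since $u_1(R)=u_2(R)$, we obtain $u_1\le u_2$ on $[r_0,R]$, so $v_1\le v_2$. If $v_1\le u_0$, Lemma~\ref{lem} with $P=F_1$ and $Q=F_2$ gives $A_1>A_2$ and $B_1<B_2$ at the level $v_1$. Either inequality in \eqref{refl} then implies $A_1(v_1)>B_1(v_1)$, that is, $\bar w>0$.

\smallskip
\emph{Step 4: contradiction.} We claim that
\begin{equation}\label{slope}
F_1'(v_1+t)>F_2'(v_2+t)\qquad\text{for all }t\ge0.
\end{equation}
By (H1), $F_1'>F_2'$ on $[u_0,\infty)$. Under (H3), the mean $(F_1'+F_2')/2=\Fe'(x)/x$ is nonincreasing there, and \eqref{slope} follows from Step 3. Under (H3$'$), we have $v_2<u_-$, and $F_2'$ is nonincreasing on $(0,u_-]$. So for $0\le t\le u_--v_2$,
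\[
F_1'(v_1+t)>F_2'(v_1+t)\ge F_2'(v_2+t)\ge0 .
\]
For larger $t$, the left side of \eqref{slope} stays positive and the right side is negative. This proves the claim.

Now cut the two arcs at the levels $v_1$ and $v_2$. The resulting arcs both start with $A=r_0+\bar w$ and $B=r_0-\bar w$. By \eqref{slope}, the functions $P=F_2(v_2+\cdot)-F_2(v_2)$ and $Q=F_1(v_1+\cdot)-F_1(v_1)$ satisfy $P<Q$ on $(0,\infty)$. This contradicts Lemma~\ref{lem}.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:pd} and~\ref{thm:weak}}\label{sect:pd}

From now on $F=\sum_ja_jx^j$ is the analytic function \eqref{F}.

\medskip
\emph{Local analysis.} The linearization of \eqref{lienard} at the origin has determinant $1$ and trace $-a_1=a(\beta/\beta_c-1)$. We use the following classical fact \cite{BL84}: if $a_1=a_3=\dots=a_{2k-1}=0$, then the first $k-1$ Lyapunov coefficients vanish and the $k$-th is a negative multiple of $a_{2k+1}$, whatever the even coefficients. Hence the origin is asymptotically stable if $\Fo(x)>0$ for small $x>0$, and repelling if $\Fo(x)<0$ for small $x>0$. One of the two occurs, since $\Fo\not\equiv0$.

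For the laws \eqref{law},
\[
a_1=a-2b\,T'(h),\qquad a_3=-\tfrac b3\,T'''(h),\qquad a_5=-\tfrac b{60}\,T^{(5)}(h).
\]
By (F1) of Appendix~\ref{app}, at $h=\htc$, $\beta=\beta_c$ we have $a_1=a_3=0<a_5$, and $(h,\beta)\mapsto(a_1,a_3)$ is a local diffeomorphism. These are the conditions for a Bautin bifurcation \cite[Sect.~8.3]{Kuz98}.

\medskip
\emph{Global analysis.} The function $F(x)-ax$ is bounded, so \eqref{lienard} is a bounded perturbation of an asymptotically stable linear system. All trajectories therefore enter a forward invariant ellipse, which can be chosen locally uniformly in the parameters. By the Poincar\'e-Bendixson theorem, each of them tends to the origin or to a periodic orbit.

\begin{enumerate}
\item \emph{Statement (a)(i).} By (F2), $\Fo>0$ on $(0,\infty)$. Lemma~\ref{lem}, with $P=F_2$ and $Q=F_1$, excludes periodic orbits.

\item \emph{Statements (a)(ii) and (b)(iii).} By (F3) and (F4), Proposition~\ref{prop} applies. The origin is repelling by (H1). So a periodic orbit exists, is unique and hyperbolic, and attracts all nonconstant solutions.

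\item \emph{Statements (b)(i) and (b)(ii).} As in \cite{CF19}, we use that $\beta$ rotates the vector field. For $\beta<\beta_c$ all periodic orbits lie in a compact annulus. The return map $\Pi_\beta$ of the positive $y$-axis is analytic, and its fixed points form a compact set. This set is finite: otherwise $\Pi_\beta$ would be the identity near the largest accumulation point, which is absurd.

Let $\mathcal B$ be the set of $\beta<\beta_c$ for which a periodic orbit exists. It is not empty, because the hyperbolic cycle at $\beta_c$ persists. It contains no $\beta\le1+\frac\alpha2$, because then $\Fo>0$ on $(0,\infty)$. It is closed in $(0,\beta_c)$. Indeed, if $\beta\notin\mathcal B$, the flow takes the ellipse in finite time into a small neighborhood of the linearly stable origin, and this persists for nearby $\beta$. Set $\beta_\star=\min\mathcal B$. Then (b)(i) holds.

Let $\Gamma$ be a periodic orbit at $\beta_\star$. For $\beta<\beta_\star$ we have $\Pi_\beta(y)<y$ wherever $\Pi_\beta$ is defined. Hence $\Pi_{\beta_\star}(y)\le y$ near $\Gamma$, with equality only on $\Gamma$. So $\Gamma$ attracts on its outer side and repels on its inner side.

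Finally let $\beta_\star<\beta<\beta_c$. The vector $(x,\,y-F(x)|_{\beta_\star})$ is an outer normal to $\Gamma$. Its scalar product with the vector field at $\beta$ is a positive multiple of $x[\phi(x)-\phi(0)]$, which is positive for $x\ne0$. Trajectories thus cross $\Gamma$ outwards, and there are cycles outside $\Gamma$. The innermost of these attracts on its inner side, and the outermost on its outer side. The first one that attracts on its outer side therefore attracts on both. The same argument in reversed time gives a repelling cycle inside $\Gamma$.\qed
\end{enumerate}

\begin{remark*}
For $\beta_\star<\beta<\beta_c$ there are exactly two cycles in the following cases. If $\beta$ is close to $\beta_c$, compactness confines all cycles to neighborhoods of the hyperbolic cycle and of the nondegenerate Hopf point, and each neighborhood contains one. If $h$ is close to $\htc$, statement (a)(i) confines them to the region described by the Bautin normal form. If $p=\frac12$, then $F=\Fo$ is concave and then convex on $(0,\infty)$, with two positive zeros, and the two-cycle theorem of Rychkov and Zhang for odd $F$ applies directly (see \cite[Thm.~A]{CHX18}).
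\end{remark*}

\subsection{Proof of Theorem~\ref{thm:strong}}

\emph{The limit system.} Let $0<p<1$ and $\beta=\gamma h$. In the variables $X=\lambda/h$ and $Y=2[\lambda-\beta(m-\phi(0))]/h$, system \eqref{ode} reads
\begin{equation}\label{scaled}
\dot X=Y-3X+k_h(X),\qquad\dot Y=-2X,\qquad k_h(X)=2\gamma\,[\phi(hX)-\phi(0)].
\end{equation}
The functions $k_h$ are increasing and uniformly bounded. As $h\to\infty$ they converge, uniformly away from $\pm1$, to $K_+\mathbf 1_{X>1}-K_-\mathbf 1_{X<-1}$. In the limit system $\ddot X+3\dot X+2X=0$ off the lines $X=\pm1$, and the speed $|\dot X|$ increases by $K_\pm$ at each crossing of $X=\pm1$.

A limit trajectory that reaches these lines only with nonzero speed is approximated, on bounded time intervals, by trajectories of \eqref{scaled}. Indeed, monotonicity of $k_h$ keeps $|\dot X|$ bounded below while a strip $|X\mp1|\le\varepsilon$ is crossed, so the crossing time and the change in $Y$ are $O(\varepsilon)$.

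Between crossings, $\dot X+2X$ is proportional to $e^{-t}$ and $\dot X+X$ to $e^{-2t}$. So $(\dot X+2X)^2/(\dot X+X)$ is constant. For $z>1$, the trajectory from $(X,Y)=(0,z+z^{-1}+2)$ therefore reaches $X=1$ with speed $z-1$. It leaves with $\dot X+1=K_++z$ and comes back with $\dot X+1=1/(K_++z)$. After this second crossing,
\[
X(t)=(1-\theta)e^{-t}+\theta e^{-2t},\qquad\theta=K_+-\frac1{K_++z}.
\]
If $\theta<3+2\sqrt2$, the trajectory stays in $|X|<1$ and tends to the origin. Otherwise it reaches $X=-1$ with speed $J^{-1}(\theta)-1$. The left half-plane is treated in the same way. Successive arrivals are thus governed by the maps
\[
\Psi_\pm(z)=J^{-1}\Big(K_\pm-\frac1{K_\pm+z}\Big),\qquad z\ge1 .
\]
They have closed domains, and are continuous and strictly increasing in $z$ and $\gamma$. Condition \eqref{gamma} says that $\Psi_\pm(z_\pm)\ge z_\mp$.

\medskip
\emph{Upper bound.} Let $\gamma>\gamma_\star$. By strict monotonicity and continuity, there is $z>1$ with $\Psi_+(z)>1$ and $\Psi_-(\Psi_+(z))>z$. The corresponding limit trajectory makes a full turn and returns to the positive $Y$-axis above its starting point. For large $h$ a trajectory of \eqref{scaled} does the same, so it cannot tend to the origin. Hence $\beta_\star\le\gamma h$.

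\medskip
\emph{Lower bound.} Let $\gamma<\gamma_\star$. Then $\Psi_-(\Psi_+(z))<z$ wherever the left side is defined. An infinite sequence of iterates would converge and produce a solution of \eqref{gamma}, so the iteration always stops. By strict monotonicity, only countably many initial $z$ lead to an arrival with zero speed.

Since $|k_h|\le4\gamma$, all periodic orbits of \eqref{scaled} lie in a disc independent of $h$. Start outside this disc, with $z$ not in the countable set. The limit trajectory tends to the origin. So for large $h$ the trajectory of \eqref{scaled} enters the region $2X^2+Y^2<\frac12$. On $|X|\le\frac12$ we have $k_h'\le2\gamma h\,T'(h/2)$, which tends to $0$ because $T'$ is decreasing and integrable on $(0,\infty)$. Hence $2X^2+Y^2$ is a Lyapunov function in that region, and the trajectory tends to the origin. As it started outside every periodic orbit, there is none, and $\beta_\star>\gamma h$.

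This proves that $\beta_\star/h\to\gamma_\star$. Condition \eqref{gamma} forces $K_\pm>3+2\sqrt2$, and it holds with $z_\pm=1$ as soon as $K_\pm\ge6$. The bounds on $\gamma_\star$ follow.

\medskip
\emph{The case $p\in\{0,1\}$.} By symmetry take $p=0$. Then $F$ is strictly convex on $(0,\infty)$, with $F'(0)=\frac3{\sqrt2}(1-\beta/\beta_c)$. If $\beta\le(1-\frac{2\sqrt2}3)\beta_c$, it follows that $F(x)>2x$ for $x>0$. On the half-line $y=x>0$ we then have $\dot y-\dot x>0$. No trajectory of \eqref{lienard} can go from the positive to the negative $y$-axis, so there is no periodic orbit.\qed

\appendix
\section{Study of the function $F$}\label{app}

We prove the following facts.
\begin{enumerate}[label=(F\arabic*)]
\item $T'''$ is negative on $(0,\htc)$ and positive on $(\htc,\infty)$ for some $\htc>0$. Moreover $T^{(4)}(\htc)>0>T^{(5)}(\htc)$.
\item In the settings of Theorem~\ref{thm:pd}(a) and Theorem~\ref{thm:weak}, $\Fo$ is strictly convex on $(0,\infty)$.
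\item In cases (a)(ii) and (b)(iii) of Theorem~\ref{thm:pd}, conditions (H1), (H2) and (H3) hold if $p\le\frac12$. This suffices, since $(x,y)\mapsto(-x,-y)$ exchanges $p$ and $1-p$.
\item In the setting of Theorem~\ref{thm:weak} with $\beta>\beta_c$, conditions (H1), (H2) and (H3$'$) hold.
\end{enumerate}

\paragraph{The laws \eqref{law}.} Put $S(x)=T(x+h)+T(x-h)$, $G(x)=T'(x-h)-T'(x+h)$ and $q=1-2p$. Then
\[
\Fo=ax-bS,\qquad\Fe'=bq\,G,\qquad F'(-x)=a-b\,[S'(x)+qG(x)].
\]

\begin{lemma}\label{lem:shape}
Let $h>0$. On $(0,\infty)$, the functions $T'$, $-T''$, $S$, $G$ are positive, $G$ is log-concave, and the ratios $G/S$, $S''/G$, $-T'''/T'$ have negative derivatives. Moreover $(S''/G)''(0)<0$.
\end{lemma}

\begin{proof}
For $s=0$, write $C=\cosh2x+\cosh2h$, which is log-convex. All the claims follow from
\[
S=\frac{2\sinh2x}C,\qquad\frac GS=\frac{2\sinh2h}C,\qquad\frac{S''}G=\frac{4\sinh2h}C-2\coth2h,\qquad\frac{T'''}{T'}=6\tanh^2x-2 .
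\]
For $s>0$ we use a standard total positivity argument \cite{Kar68}. Up to a constant, Gaussian convolution acts on odd functions through the positive kernel
\[
e^{-(x^2+t^2)/2s^2}\sinh(xt/s^2)=\tfrac12e^{-(x-t)^2/2s^2}\big(1-e^{-2xt/s^2}\big),\qquad x,t>0 .
\]
On even functions, $\cosh$ replaces $\sinh$. Positivity is therefore preserved. The displayed kernel is jointly log-concave, because $\ln(1-e^{-v})$ is an increasing concave function of $\ln v$. Marginals of log-concave functions are log-concave \cite{Pre73}, so $G$ is log-concave.

Let $\psi/\chi$ be $G/S$ or $S''/G$ at $s=0$. After convolution, the ratio is the mean of $\psi/\chi$ under the probability measure $\nu_x(dt)\propto\chi(t)\,e^{-t^2/2s^2}\sinh(xt/s^2)\,dt$ on $(0,\infty)$. Its derivative in $x$ is the $\nu_x$-covariance of $\psi/\chi$ and $s^{-2}t\coth(xt/s^2)$. This is negative, as the first function strictly decreases in $t$ and the second strictly increases. Divided by $x$, it tends as $x\to0$ to the covariance of $\psi/\chi$ and $t^2/(3s^4)$ under the limit measure, which is again negative. The ratio $-T'''/T'$ is treated in the same way, with $\tanh$ in place of $\coth$.
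\end{proof}

Since $\int_0^\infty T'''=0$, the lemma shows that $T'''$ has a single positive zero $\htc$, where $T^{(4)}>0$. Next, $G'(0)=-2T''(h)>0$ and
\[
S''(x)=2T'''(h)\,x+\tfrac13T^{(5)}(h)\,x^3+O(x^5).
\]
At $h=\htc$, the inequality $(S''/G)''(0)<0$ thus gives $T^{(5)}(\htc)<0$. This proves (F1).

The decreasing function $S''/G$ starts with the sign of $h-\htc$. Hence $\Fo$ is strictly convex on $(0,\infty)$ if $h\le\htc$; for $h=0$ this follows from $T''<0$. If $h>\htc$, then $\Fo$ is strictly concave and then, since $S$ is bounded, strictly convex. This proves (F2) for the laws \eqref{law}.

In cases (a)(ii) and (b)(iii), $\Fo'$ is negative for small $x>0$ and tends to $a$. By the convexity properties just found, (H1) holds and $\Fo$ is convex on $[x_0,\infty)$. So $x\Fo'-\Fo>0$ there, which means that $S/x$ decreases. If $qh=0$, then $\Fe\equiv0$, and (H2) and (H3) are immediate. Otherwise $\Fe'>0$ on $(0,\infty)$, and
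\[
\frac{\Fe'(x)}x=bq\cdot\frac GS\cdot\frac Sx
\]
decreases on $[x_0,\infty)$. This is (H3). By Lemma~\ref{lem:shape}, $(S''+qG')/G$ is strictly decreasing. So $x\mapsto F'(-x)$ strictly increases to $a$, possibly after an initial decrease. It is negative for small $x>0$, and (H2) follows. This proves (F3).

\paragraph{Laws supported in $[-h_0,h_0]$.} Here $\cosh2h_0=2$ and $\tanh^2h_0=\frac13$. The function $\Fo$ is a $\mu$-average of the odd parts for binary fields of intensity $|\eta|\le h_0$. It is therefore strictly convex on $(0,\infty)$. This completes (F2), and gives (H1) when $\beta>\beta_c$.

We claim that
\begin{equation}\label{concave}
x>0\ \text{ and }\ \phi''(x)\ge0\quad\Longrightarrow\quad\phi'''(x)<0 .
\end{equation}
For $|\eta|\le h_0$, the number $t=\tanh(x+\eta)$ lies in $[-\tanh(h_0-x),\tanh(h_0+x)]$. Moreover
\[
\tanh(h_0-x)\tanh(h_0+x)=\frac{2-\cosh2x}{2+\cosh2x}<\frac13 .
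\]
Taking $\tau$ slightly larger than $\tanh(h_0+x)$, we get $-1/(3\tau)<t<\tau$ for all such $\eta$. Equivalently, $3t^2-1<ct$, where $c=3\tau-1/\tau>0$. Multiplying by $2(1-t^2)$ and integrating against $\mu$ gives $\phi'''(x)<-c\,\phi''(x)$. This proves \eqref{concave}.

By \eqref{concave}, on $(0,\infty)$ the function $F'$ is decreasing and convex on an initial interval, possibly empty, and then strictly increases to $a$. As $F'(0)<0$, it has exactly one positive zero $x_+$. On the initial interval, convexity gives $xF''-F'\ge-F'(0)>0$. On the rest of $(0,x_+)$ we have $F''\ge0>F'$, so again $xF''-F'>0$. Hence $F'/x$ increases on $(0,x_+)$. The same argument for the reflected law covers $x<0$. This gives (H2) and (H3$'$), and proves (F4).

\end{document}
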